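# The quantum groups of two-dimensional Artin–Schelter regular algebras are coherent domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, let $n\ge2$, and let $E\in GL_n(k)$. The Artin–Schelter regular algebras of dimension two generated in degree one are the algebras
$$A(E)=k\langle x_1,\dots,x_n\rangle\big/\big(\textstyle\sum E_{ij}x_ix_j\big).$$
Let $R(E)$ be generated by the entries of an $n\times n$ matrix $a$, subject to
$$aEa^T=E,\qquad a^TE^{-1}a=E^{-1}.\tag{1}$$
Let $\mathcal G_{E,F}$ be generated by the entries of an $n\times n$ matrix $b$ and by $D^{\pm1}$, subject to
$$bEb^T=DE,\qquad b^TF^{-1}b=DF^{-1}.\tag{2}$$
By Walton and Wang [WW, Corollary 2.17], these present three universal quantum groups of $A(E)$:
$$\mathcal O_{A(E)}(SL)=R(E),\qquad \mathcal O^c_{A(E)}(GL)=\mathcal G_{E,E},\qquad \mathcal O_{A(E)}(GL/S^2)=\mathcal G_{E,E^T}.$$

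**Known results.** The algebra $A(E)$ is a domain (Zhang [Z]) and is graded coherent (Piontkovski [P]). The algebra $R(E)$ is twisted Calabi–Yau of dimension three, by Collins–Härtel–Thom [CHT] for $E=I_n$ and by Bichon [B2] in general; see also [WW, Theorem 0.1]. The main ring-theoretic result of [WW], Theorem 0.2, says that the three quantum groups above and $\mathcal O_{A(E)}(SL/S^2)$ are Noetherian exactly when $n=2$. Question 0.4 there asks whether they are coherent domains for all $n$.

Later work treats comodule categories [RV] and presentations in higher dimension [CWW]. General coherence criteria require either a suitable Noetherian quotient [P] or global dimension two [JL]. To my knowledge, none of the three algebras was known to be coherent for any $n\ge3$.

**New results.** Recall that a ring is left coherent if every finitely generated left ideal is finitely presented.

**Theorem A.** *For every $n\ge2$ and every $E\in GL_n(k)$, the algebras $\mathcal O_{A(E)}(SL)$, $\mathcal O^c_{A(E)}(GL)$ and $\mathcal O_{A(E)}(GL/S^2)$ are left and right coherent domains.*

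This is coherence in the ungraded sense. The case $R(I_n)$ over $\mathbb C$ is the Hopf algebra of the free orthogonal quantum group $O_n^+$. The domain property is the easy part. Coherence rests on the following result.

**Theorem B.** *Let $n\geq3$, let $\Delta$ be any division $k$-algebra, and put $R_\Delta=\Delta\otimes R(E)$.*

1. *Suppose $0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_h=R_\Delta^{\,r}$ are left submodules and each $K_j/K_{j-1}$ embeds in a finitely generated free module. Then $h\le r$.*
2. *The ring $R_\Delta$ is left and right coherent.*

Theorem A answers the question of Walton and Wang positively for three of their four algebras. For the fourth, the answer is negative in general. In Jordan type, $\mathcal O_{A(E)}(SL/S^2)$ satisfies $a_{11}^2=1$ [WW, Corollary 4.5]. The characters $a\mapsto\pm I_n$ show that $a_{11}\ne\pm1$, so this algebra is not a domain. Its coherence is not addressed here.

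**Method.** We construct two modules of flat dimension at most one that carry a real-valued dimension. A nonzero left ideal has size at least $\lambda^e$ when measured by one of them, and at least $\lambda^{-e}$ when measured by the other. The inequality $\lambda^e+\lambda^{-e}\geq2$ gives Theorem B(1). Calabi–Yau duality then turns this chain condition into coherence.

The idea of using flat dimension one to prove coherence comes from Jaikin-Zapirain and Linton [JL]. The construction of our modules is modelled on Bichon's Hopf–Galois objects [B1].

## 2. Preliminaries

Fix $E$ and a division $k$-algebra $\Delta$. Put $R=R(E)$ and $V=\operatorname{span}_k\{a_{ij}\}$. A subscript $\Delta$ denotes $\Delta\otimes-$. We use five known facts.

**(F1)** [Z]. For $C=A(H)$ with $H\in GL_n(k)$, and $m\ge0$, the *Koszul sequence*
$$0\to C_{m-1}\xrightarrow{\iota}C_m^n\xrightarrow{\pi}C_{m+1}\to0,\qquad \iota(u)=(ux_i)_i,\quad \pi(v)=\textstyle\sum v_iH_{ij}x_j,$$
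is exact, as is its left-handed version.

Put $d_m=\dim C_m$ and define $\lambda\ge1$ by $\lambda+\lambda^{-1}=n$. Then $d_m\to\infty$ and $d_{m+1}/d_m\to\lambda$. For $n\ge3$, the sequence $d_m/\lambda^m$ has a finite positive limit.

**(F2)** [B2; WW, Theorem 0.1; V]. The bimodule $R$ has a resolution by finitely generated projective bimodules and satisfies Van den Bergh duality in dimension three. Thus there is an automorphism $\nu$ of $R$ such that
$$HH^i(R,X\otimes_\Delta M)\cong\operatorname{Tor}^{R_\Delta}_{3-i}(X,{}^\nu M)$$
for every right $R_\Delta$-module $X$ and left $R_\Delta$-module $M$. The bimodule structure is $a(u\otimes v)a'=ua'\otimes av$.

**(F3)** [Ch]. A ring is left coherent if and only if all products of copies of it are flat right modules.

**(F4)** [L, Theorem 3.3 and §4]. Let $U$ be a von Neumann regular ring with an additive function $\dim\ge0$ on finitely generated projective left modules, normalized by $\dim U=1$. Then $\dim$ extends to all left modules. The extension is additive on short exact sequences, and equals the supremum of its values on finitely generated submodules.

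We call a module of dimension zero *null*. Direct limits of null modules are null.

**(F5)** [Co, Chapter 7]. A free ring $\Delta\otimes k\langle X\rangle$ embeds in a universal division ring of fractions, to which its automorphisms extend.

**Lemma 2.1.** *Let $C=A(H)$. If the $k$-algebra $\Gamma$ is a domain, then so is $\Gamma\otimes C$. Moreover, $C_\Delta$ embeds in a division ring.*

*Proof.* We first find $f\ne0$ with $f^THf=0$ and with $Hf$ proportional to $H^Tf$. Put $Q=(H^T)^{-1}H$.

- If $Q$ has an eigenvalue other than $1$, take a corresponding eigenvector.
- If $Q=1$, take any isotropic vector.
- Otherwise take $f=(Q-1)g\neq0$ with $Qf=f$. Then $f^TH^Tf=f^T(H-H^T)g=0$.

The left and right orthogonal hyperplanes of $f$ coincide and contain $f$. Choose a basis whose last $n-1$ vectors span this hyperplane and whose last vector is $f$. The relation of $C$ becomes
$$\alpha x_nx_1+\beta x_1x_n+\sum_{i,j<n}H_{ij}x_ix_j=0,\qquad\alpha\beta\ne0.$$
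So $C$ is spanned by the words that avoid $x_nx_1$.

Let $F$ be the free algebra on $z$ and $u_{i,m}$ for $1<i<n$, $m\in\mathbb Z$. Put $u_{1,m}=1$. Define an automorphism of $F$ by
$$\phi(u_{i,m})=u_{i,m+1},\qquad \phi(z)=-\beta^{-1}\Big(\alpha z+\sum_{i,j<n}H_{ij}u_{i,0}u_{j,1}\Big).$$
Then $x_i\mapsto u_{i,0}s$ for $i<n$ and $x_n\mapsto zs$ define a homomorphism $C\to F[s;\phi]$.

A word $x_{i_0}\cdots x_{i_{p-1}}$ maps to some $ws^p$. The part of $w$ of highest $z$-degree is a nonzero multiple of one monomial, obtained by replacing $x_{i_m}$ with $u_{i_m,m}$, or with $z$ if $i_m=n$. For words avoiding $x_nx_1$, this monomial and $p$ determine the word. Hence the homomorphism is injective.

Now $(\Gamma\otimes F)[s;\phi]$ is a domain. By (F5), $F_\Delta[s;\phi]$ embeds in a skew polynomial ring over a division ring, which is an Ore domain. ∎

### Ultraproducts

Fix a nonprincipal ultrafilter $\omega$ on the indices $\ell\ge0$. For a $k$-algebra $U$ as in (F4), form the rank ultraproduct
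$$U^\sharp=\prod_\ell M_{d_\ell}(U)\Big/\Big\{(f_\ell):\lim_\omega \dim(\operatorname{im}f_\ell)/d_\ell=0\Big\}.$$
Suppose $P_\ell$ is a direct summand of $U^{cd_\ell}$, with $c$ independent of $\ell$. The corresponding idempotents define a finitely generated projective $U^\sharp$-module $[P_\ell]$. The ring $U^\sharp$ is again as in (F4), with
$$\dim[P_\ell]=\lim_\omega\dim P_\ell/d_\ell.$$

The construction $[-]$ is an additive functor. A map between finitely generated projective $U$-modules is a split surjection followed by a split injection. Therefore $[-]$ preserves images and injections.

Let $\mathcal V$ be the category of sequences $X=(X_\ell)$ of $k$-spaces with $\dim X_\ell=O(d_\ell)$. Its morphisms are sequences of linear maps, modulo those with $\lim_\omega\operatorname{rank}(f_\ell)/d_\ell=0$. Put $|X|=\lim_\omega\dim X_\ell/d_\ell$.

From now on let $U_1=\Delta^\sharp$ and $U=U_1^\sharp$. For $X,Y\in\mathcal V$, define the left $U$-module
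$$X\boxtimes Y=\big[X_\ell\otimes[Y_{\ell'}\otimes\Delta]\big].$$
This is an additive bifunctor, and $\dim X\boxtimes Y=|X||Y|$. Right multiplication on $\Delta$ gives a right $\Delta$-action that commutes with $U$ and with all morphisms from $\mathcal V$.

## 3. The test modules

Let $H\in GL_n(k)$ and let $p+p^{-1}=\sum H_{ij}(H^{-1})_{ij}$. Write $\langle u,v\rangle=\sum(H^{-1})_{ij}u_iv_j$.

An *$(H,p)$-system* consists of objects $X_m\in\mathcal V$ for $m\in\mathbb Z$, together with operators $x_i$ of degree $1$ and $x_i^*$ of degree $-1$. The operators are written on the right and must satisfy
$$x_ix_j^*+p\,x_i^*x_j=H_{ij},\tag{3}$$
$$\langle x,x\rangle=\langle x^*,x^*\rangle=0,\qquad \langle x,x^*\rangle=p^{-1},\qquad\langle x^*,x\rangle=1.\tag{4}$$

The next lemma is an approximate version of the lifting and reflection of representations of deformed preprojective algebras; compare [CB].

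**Lemma 3.1.** *Let $C=A(H^{-1})$. Each of the following extends to an $(H,p)$-system:*

- *the **increasing** family $X_m=(C_{\ell+m})_\ell$, with right multiplication;*
- *the **decreasing** family $X_m=(C_{\ell-m}^*)_\ell$, with $(\varphi x_i)(c)=\varphi(x_ic)$.*

*In both cases the Koszul sequences are split exact in $\mathcal V$. The sizes are $|X_m|=\lambda^m$ and $|X_m|=\lambda^{-m}$ respectively.*

*Proof.* The last two assertions follow from (F1). We begin with the increasing family.

*Step 1.* For $g\in GL(C_1)$, consider the pairs $(\psi,\varphi)\in\operatorname{End}C_\ell\oplus\operatorname{End}C_{\ell+1}$ such that $\varphi(ux)=\psi(u)g(x)$ for all $u\in C_\ell$ and $x\in C_1$. We claim that they form a space of dimension at most one.

This is clear for $\ell=0$. For $\ell>0$ and $u\in C_{\ell-1}$, we have $\sum(H^{-1})_{ij}\psi(ux_i)g(x_j)=0$. By (F1), $\psi(ux)=\psi'(u)g'(x)$ for a unique $\psi'\in\operatorname{End}C_{\ell-1}$, where $g'\in GL(C_1)$ depends only on $g$ and $H$. Since $\psi$ determines $\varphi$, the claim follows by induction.

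*Step 2.* Consider the linear map
$$\operatorname{Hom}(C_{\ell+1},C_\ell)^n\to\operatorname{End}C_\ell\oplus\operatorname{End}C_{\ell+1},\qquad z\mapsto(\langle x,z\rangle,\langle z,x\rangle).$$
Under the trace pairing, $(\psi,\varphi)$ annihilates the image exactly when
$$\sum_i(H^{-1})_{ij}\psi(u)x_i+\sum_i(H^{-1})_{ji}\varphi(ux_i)=0\quad\text{for all }u,j.$$
By Step 1 the cokernel has dimension at most one. So $(p^{-1},1)$ lies in the image up to a pair of maps of rank at most one. Since $d_\ell\to\infty$, we obtain morphisms $x_i^*:X_1\to X_0$ in $\mathcal V$ with $\langle x,x^*\rangle=p^{-1}$ on $X_0$ and $\langle x^*,x\rangle=1$ on $X_1$.

*Step 3.* Define $\iota^*,\pi^*$ by replacing $x$ with $x^*$ in $\iota,\pi$. Composing these four maps as functions, (3) and (4) read
$$\iota^*\pi+p\,\iota\pi^*=1,\qquad \pi\iota=\pi^*\iota^*=0,\qquad\pi^*\iota=p^{-1},\qquad\pi\iota^*=1.$$
Contracting (3) with $H^{-1}$ gives $\pi^*\iota+p\,\pi\iota^*=p+p^{-1}$. So wherever (3) holds, the last two equations are equivalent.

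Suppose $x^*:X_m\to X_{m-1}$ is defined, with $\pi^*\iota=p^{-1}$ on $X_{m-1}$ and $\pi\iota^*=1$ on $X_m$.

- On $X_m^n$, the map $1-p\,\iota\pi^*$ kills the image of $\iota$. It therefore equals $\iota^*\pi$ for a unique $\iota^*:X_{m+1}\to X_m^n$. This gives (3) on $X_m$, and $\pi\iota^*=1$, $\pi^*\iota^*=0$ on $X_{m+1}$.
- On $X_{m-1}^n$, the map $1-\iota^*\pi$ is killed by $\pi$. It therefore equals $p\,\iota\pi^*$ for a unique $\pi^*:X_{m-1}^n\to X_{m-2}$. This gives (3) on $X_{m-1}$, $\pi^*\iota=p^{-1}$ on $X_{m-2}$, and $\pi^*\iota^*=0$ on $X_m$.

By the equivalence just noted, the construction continues in both directions.

For the decreasing family, take the increasing $(H^T,p^{-1})$-system of $C^{op}$. Dualize it and multiply the operators $x_i^*$ by $p^{-1}$. Reversing the products in (3) and (4) shows that the result is an $(H,p)$-system. ∎

Now put $G=E^{-1}$. Let $A=A(G)$, with generators $x_i$, and $B=A(E)$, with generators $y_j$. The ring $Z=\Delta\otimes A\otimes B$ is a bigraded domain by Lemma 2.1. For a bigraded module $N$, write $N^{\rm dg}=\bigoplus_mN_{m,m}$. Put $S=Z^{\rm dg}$.

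Choose $q$ with $q+q^{-1}=\sum E_{ij}G_{ij}$. Take an $(E,q)$-system $X$ for $A$ and a $(G,q)$-system $Y$ for $B$ from Lemma 3.1. Put
$$\mathcal D=\bigoplus_{i,j}X_i\boxtimes Y_j,\qquad \mathcal D_m=X_m\boxtimes Y_m,\qquad \widehat{\mathcal D}=\bigcup_N\prod_{m\le N}\mathcal D_m.$$
Then $\mathcal D$ is a bigraded $(U,Z)$-bimodule, and its Koszul sequences in $x$ and in $y$ are exact.

Let $a_{ij}$ act on $\widehat{\mathcal D}$ by
$$a_{ij}=x_iy_j+q\,x_i^*y_j^*.\tag{5}$$
By (4) and then (3),
$$(aEa^T)_{ij}=x_ix_j^*+qx_i^*x_j=E_{ij},\qquad (a^TGa)_{ij}=y_iy_j^*+qy_i^*y_j=G_{ij}.$$
So $\widehat{\mathcal D}$ is a $(U,R_\Delta)$-bimodule. It is filtered by top degree, with associated graded module $\mathcal D^{\rm dg}$.

**Proposition 3.2.** *For the filtration by word length, $\operatorname{gr}R_\Delta\cong S$. In particular, $R$ is a domain.*

*Proof.* The Segre product $\bigoplus A_m\otimes B_m$ is the quadratic algebra on the elements $x_iy_j$ whose relations are the leading parts of (1). This gives a surjection $S\to\operatorname{gr}R_\Delta$. By (5), its kernel acts as zero on $\mathcal D^{\rm dg}$.

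Take both systems increasing. Since $Z$ is a domain and $[-]$ preserves injections, every nonzero homogeneous element of $S$ acts injectively on $\mathcal D^{\rm dg}\neq0$. So the kernel is zero. ∎

**Assume $n\ge3$ until the end of Section 6.** Let $\mathcal D^+$ be the module obtained from increasing $X$ and decreasing $Y$. Let $\mathcal D^-$ be obtained from the opposite choice. In both cases
$$\dim\mathcal D_m=1\quad\text{for all }m.\tag{6}$$

**Proposition 3.3.** *For $\mathcal D=\mathcal D^\pm$, the right $R_\Delta$-module $\widehat{\mathcal D}$ has flat dimension at most one.*

*Proof.* We first show that
$$\dim_\Delta(uS_p)\ge d_p\quad\text{for }0\ne u\in\mathcal D_m.\tag{7}$$
By symmetry take $\mathcal D=\mathcal D^+$. Injectivity of $\iota$ gives a word $w\in B_p$ with $uw\ne0$. Every nonzero element of $\Delta\otimes A_p$ acts injectively on $\mathcal D^+$, because $A_\Delta$ is a domain. So $uw(\Delta\otimes A_p)$ has dimension $d_p$, proving (7).

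By (F2), it suffices to show that every derivation $\delta:R\to\widehat{\mathcal D}\otimes_\Delta M$ is inner, for every left $R_\Delta$-module $M$.

We first solve this problem in the larger bimodule $\bigcup_N\prod_{m\le N}\mathcal D_m\otimes_\Delta M$. Suppose all $\delta(a_{ij})$ have degree at most $N$, and let $c_{ij}$ be their components of degree $N$. Apply $\delta$ to (1) and take components of degree $N+1$. Injectivity of $\iota$ gives
$$\sum_{j,j'}c_{ij}E_{jj'}y_{j'}=0,\qquad\sum_{i,i'}c_{ij}G_{ii'}x_{i'}=0.$$
By Koszul exactness, the first equation gives $c_{ij}=c_iy_j$. The second then gives $c_i=\eta x_i$ for some $\eta\in\mathcal D_{N-1}\otimes_\Delta M$. Subtracting the derivation $a\mapsto\eta a-a\eta$ lowers $N$. Iterating, we obtain a series $\xi=\sum_{m<N}\xi_m$ with $\delta(a)=\xi a-a\xi$.

It remains to prove that $\xi\in\widehat{\mathcal D}\otimes_\Delta M$. Contracting with $\varphi\in\operatorname{Hom}_\Delta(M,\Delta)$ gives an element $\xi(\varphi)\in\widehat{\mathcal D}$. Let $L$ be the right $\Delta$-space of all these elements. Each $\operatorname{gr}_mL$ is finite-dimensional, because $\xi_m$ is a finite sum of tensors.

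Choose a finite-dimensional $M_0\subseteq M$ with $\delta(V)\subseteq\widehat{\mathcal D}\otimes_\Delta M_0$. The subspace $L'=\{\xi(\varphi):\varphi(M_0)=0\}$ has finite codimension in $L$. For such $\varphi$ and $a\in V$ we have $\xi(\varphi)a=\xi(\varphi\circ a)$. Hence $L'V\subseteq L$.

There is $m_0$ with $\operatorname{gr}_mL'=\operatorname{gr}_mL$ for $m\le m_0$. Consequently $(\operatorname{gr}_{m_0-p}L)S_p\subseteq\operatorname{gr}_{m_0}L$ for every $p$. By (7), there is $m_1$ with $\operatorname{gr}_mL=0$ for $m<m_1$.

Choose a finite-dimensional $M_1$ with $\xi_m\in\mathcal D_m\otimes_\Delta M_1$ for $m\ge m_1$. Every $\varphi$ that kills $M_1$ then has $\xi(\varphi)=0$. So $\xi\in\widehat{\mathcal D}\otimes_\Delta M_1$. ∎

## 4. A lower bound for graded ideals

Write $\mathcal D^+=\mathcal X\otimes_{U_1}\mathcal Y$, where
$$\mathcal X=\bigoplus_i[A_{\ell+i}\otimes U_1],\qquad \mathcal Y=\bigoplus_j[B_{\ell-j}^*\otimes\Delta].$$
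Here $\mathcal X$ is a $(U,\mathbf A)$-bimodule for $\mathbf A=U_1\otimes A$, and $\mathcal Y$ is a $(U_1,B_\Delta)$-bimodule.

**Lemma 4.1.** *For every graded left $\mathbf A$-module $H$, the module $\operatorname{Tor}_1^{\mathbf A}(\mathcal X,H)$ is null. If $H$ is finitely generated, then*
$$\dim(\mathcal X\otimes_{\mathbf A}H)_m=\lim_{\ell\to\infty}\dim H_{\ell+m}/d_\ell.$$

*Proof.* Let $P$ be a finitely generated graded free module. We claim that
$$\dim A_1L\ge\lambda\dim L\quad\text{for every $U_1$-submodule }L\subseteq P_j.$$
By (F1), the kernel of $A_1\otimes L\to A_1L$ is isomorphic to $L^-=\{u\in P_{j-1}:A_1u\subseteq L\}$. Induction on $j$ gives $\lambda\dim L^-\le\dim L$. Therefore $\dim A_1L\ge(n-\lambda^{-1})\dim L$, as claimed.

For a graded submodule $K\subseteq P$, the bounded sequence $\lambda^{-\ell}\dim K_\ell$ is thus nondecreasing. So $\gamma(K)=\lim\dim K_\ell/d_\ell$ exists. Applying the claim to finitely generated submodules of the $K_\ell$ shows that $\gamma(K)$ is the supremum of $\gamma(K')$ over finitely generated graded $K'\subseteq K$.

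By shifting, it suffices to work in degree zero. We have $(\mathcal X\otimes P)_0=[P_\ell]$, naturally in $P$. Since $[-]$ preserves images, the image of $(\mathcal X\otimes K)_0$ in this module has dimension $\gamma(K)$ when $K$ is finitely generated. Taking suprema gives the same for all $K$. This proves the formula for $H=P/K$.

If $K$ is finitely generated, the formula shows that $(\mathcal X\otimes K)_0$ has the same finite dimension as its image. So $\operatorname{Tor}_1(\mathcal X,P/K)_0$ is null. Every graded module is a direct limit of such modules $P/K$. ∎

**Lemma 4.2.** *For every bigraded left $Z$-module $N$, the natural maps*
$$\operatorname{Tor}_p^S(\mathcal D^{\rm dg},N^{\rm dg})_m\to\operatorname{Tor}_p^Z(\mathcal D,N)_{m,m}$$
*are isomorphisms.*

*Proof.* The maps come from an inclusion of bar complexes over $\Delta$. Let $\mathcal C(N)$ be the quotient complex. It lives in nonnegative homological degrees, is exact in $N$, and commutes with direct sums. By taking free resolutions, it suffices to show that $\mathcal C(P_{i,j})$ is acyclic, where $P_{i,j}$ is free on one generator of bidegree $(i,j)$. This is clear for $i=j$.

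There is an exact sequence
$$0\to P_{i+1,j}\to P_{i,j}^n\to P_{i-1,j}\to Q\to0,$$
where $Q$ is a shift of $Z/A_{>0}Z$. Koszul exactness of $\mathcal D$ gives $\operatorname{Tor}_*^Z(\mathcal D,Q)=0$. If $i\le j$, then also $Q^{\rm dg}=0$, so $\mathcal C(Q)$ is acyclic.

Taking $i=j$, and arguing symmetrically for $B$, we obtain
$$H_p\mathcal C(P_{i-1,i})\cong H_{p-1}\mathcal C(P_{i+1,i}),\qquad H_p\mathcal C(P_{i,i-1})\cong H_{p-1}\mathcal C(P_{i,i+1}).$$
Induction on $p$ proves acyclicity when $|i-j|=1$. The same exact sequences give the general case by induction on $|i-j|$. ∎

**Proposition 4.3.** *Let $J\ne0$ be a graded left ideal of $S$. There are an integer $e$ and a finite set $\Sigma\subset J$ of nonzero homogeneous elements such that, for $\mathcal D=\mathcal D^\pm$:*

1. *the module $\operatorname{Tor}_1^S(\mathcal D^{\rm dg},J)$ is null;*
2. *for every $m$, the submodule $\sum_{s\in\Sigma}\mathcal D_{m-\deg s}\otimes s$ of $(\mathcal D^{\rm dg}\otimes_SJ)_m$ has dimension at least $\lambda^{\pm e}$.*

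*Proof.* Define the bigraded left ideal
$$I=\{z\in Z:A_NB_Nz\subseteq ZJ\text{ for some }N\}.$$
The functors $\operatorname{Tor}^Z_*(\mathcal D,-)$ vanish on $Z/A_{>0}Z$, and hence on all modules killed by $A_{>0}$. The same holds for $B_{>0}$. By extensions and direct limits, they vanish on $I/ZJ$. Since $(ZJ)^{\rm dg}=J$, Lemma 4.2 gives
$$\operatorname{Tor}_p^S(\mathcal D^{\rm dg},J)_m\cong\operatorname{Tor}_p^Z(\mathcal D,I)_{m,m}.\tag{8}$$

Let $i_0$ be the least first degree occurring in $I$, and $j_0$ the least second degree. Put $e=j_0-i_0$. We treat $\mathcal D^+$. Exchanging $A$ and $B$ treats $\mathcal D^-$ and changes the sign of $e$. At the end we take the union of the two sets $\Sigma$.

Each row $I_{i,*}$ is a submodule of the free $B_\Delta$-module $Z_{i,*}$. By the definition of $I$, no nonzero element of the quotient is killed by $B_1$. By (F1), this says that $\operatorname{Tor}_2^B(k,Z_{i,*}/I_{i,*})=0$. So $\operatorname{Tor}_1^B(k,I_{i,*})=0$. Hence $I_{i,*}$ is graded free over $B_\Delta$, with a basis in degrees at least $j_0$.

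Fix $m$. For a bigraded module $N$, let $\Phi(N)$ be the part of $\mathcal Y\otimes_{B_\Delta}N$ of second degree $m$. This is a graded $\mathbf A$-module. Since $I$ is $B_\Delta$-free, $\Phi$ takes a free resolution of $I$ to a projective resolution of $\Phi(I)$. Therefore
$$\operatorname{Tor}_p^Z(\mathcal D^+,I)_{m,m}\cong\operatorname{Tor}_p^{\mathbf A}(\mathcal X,\Phi(I))_m.$$
Part (1) now follows from Lemma 4.1.

For part (2), choose $0\ne z\in I$ of bidegree $(i_0,j_1)$ for some $j_1$. Let $H$ be the image of $\Phi(Zz)\to\Phi(I)$. It is a finitely generated $\mathbf A$-module. We bound $\dim H_i$ from below for $i\geq i_0$.

Let $f_1,\dots,f_d$ be a basis of $A_{i-i_0}$, so $d=d_{i-i_0}$. Write
$$f_\alpha z=\sum_\beta\theta_{\alpha\beta}v_\beta,$$
where the $v_\beta$ are finitely many homogeneous basis elements of $I_{i,*}$, of second degrees $t_\beta\ge j_0$. Embed $B_\Delta$ in a division ring $\Gamma$. Since $A\otimes\Gamma$ is a domain, the $f_\alpha z$ are left $\Gamma$-independent. So the matrix $\theta$ has rank $d$ over $\Gamma$, and some $d$ of its columns are right independent.

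The module $H_i$ is the image of right multiplication by $\theta$,
$$\mathcal Y_{m-j_1}^{\,d}\to\bigoplus_\beta\mathcal Y_{m-t_\beta}.$$
At stage $\ell$ of the ultraproduct, this map is the $\Delta$-transpose of left multiplication by $\theta$,
$$\bigoplus_\beta(B_\Delta)_{\ell-m+t_\beta}\to(B_\Delta)_{\ell-m+j_1}^{\,d}.$$
The latter map is injective on the sum of the summands belonging to the $d$ independent columns. Its rank is therefore at least $d\cdot d_{\ell-m+j_0}$. It follows that
$$\dim H_i\ge d_{i-i_0}\lambda^{j_0-m}.$$

By Lemma 4.1, $\dim(\mathcal X\otimes H)_m\ge\lambda^{m-i_0}\lambda^{j_0-m}=\lambda^e$. The same lemma shows that $\mathcal X\otimes H\to\mathcal X\otimes\Phi(I)$ has null kernel. So the image of $\mathcal D^+\otimes z$ in $\mathcal D^+\otimes_ZI$ has dimension at least $\lambda^e$ in bidegree $(m,m)$.

Finally, choose $N$ and a finite set $\Sigma\subset J$ of nonzero homogeneous elements with $A_NB_Nz\subseteq Z\Sigma$. These choices do not depend on $m$. Koszul exactness gives $\mathcal D=\mathcal DA_NB_N$, so $\mathcal D\otimes z\subseteq\sum_{s\in\Sigma}\mathcal D\otimes s$. Part (2) follows from (8). ∎

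## 5. Proof of Theorem B(1)

A nonzero submodule of a finitely generated free module has a finite filtration whose factors are isomorphic to nonzero left ideals. After refining the chain, we may therefore assume that $K_j/K_{j-1}\cong I_j$ for nonzero left ideals $I_j\subseteq R_\Delta$.

Apply Proposition 4.3 to $J_j=\operatorname{gr}I_j\subseteq S$, obtaining $e_j$ and $\Sigma_j$. Fix $\mathcal D=\mathcal D^\pm$.

Give $\widehat{\mathcal D}\otimes_{R_\Delta}I_j$ the tensor product filtration. We claim that the natural surjection
$$\mathcal D^{\rm dg}\otimes_SJ_j\to\operatorname{gr}(\widehat{\mathcal D}\otimes_{R_\Delta}I_j)\tag{9}$$
has null kernel.

Let $\mathcal R=\bigoplus_m(R_\Delta)_{\le m}t^m$ be the Rees ring. Let $\mathcal I$ be the Rees module of $I_j$, and let $\mathcal H=\operatorname{Rees}(\widehat{\mathcal D})\otimes_{\mathcal R}\mathcal I$. Then
$$\mathcal H/t\mathcal H=\mathcal D^{\rm dg}\otimes_SJ_j,\qquad \varinjlim(\mathcal H_m,t)=\widehat{\mathcal D}\otimes_{R_\Delta} I_j.$$
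The images of the $\mathcal H_m$ form the tensor product filtration.

The kernel of $t$ on $\mathcal H$ is a quotient of $\operatorname{Tor}_1^{\mathcal R}(\mathcal D^{\rm dg},\mathcal I)$. Since $t$ is regular on $\mathcal R$ and on $\mathcal I$, this Tor module equals $\operatorname{Tor}_1^S(\mathcal D^{\rm dg},J_j)$, which is null. So each map from $\mathcal H_m$ to the direct limit has null kernel. This proves the claim.

By Proposition 3.3, the modules $N_j=\widehat{\mathcal D}\otimes_{R_\Delta} K_j$ form a chain of submodules of $\widehat{\mathcal D}^{\,r}$, with factors $\widehat{\mathcal D}\otimes_{R_\Delta} I_j$. For $s\in\Sigma_j$, choose $\tilde s\in K_j$ whose image in $I_j$ has leading term $s$. For $L\ge1$, put
$$\Omega_j=\sum_{m=1}^L\sum_{s\in\Sigma_j}\mathcal D_{m-\deg s}\otimes\tilde s\subseteq N_j.$$
By (9) and Proposition 4.3(2), the image of $\Omega_j$ in $N_j/N_{j-1}$ has dimension at least $L\lambda^{\pm e_j}$.

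By (5), there is a constant $c$, independent of $L$, such that every $\Omega_j$ lies in $\bigoplus_{-c\le m\le L+c}\mathcal D_m^{\,r}$. Additivity and (6) give
$$L\sum_{j=1}^h\lambda^{\pm e_j}\le r(L+2c+1).$$
Divide by $L$, let $L\to\infty$, and add the two inequalities:
$$2h\le\sum_{j=1}^h(\lambda^{e_j}+\lambda^{-e_j})\le2r.\qquad∎$$

## 6. Proof of Theorem B(2)

The presentation (1) gives the beginning $(R^e)^{2n^2}\to(R^e)^{n^2}\to R^e$ of a free bimodule resolution of $R$. By (F2) and Schanuel's lemma, it extends to a resolution $P_\bullet$ by finitely generated free bimodules.

For a left $R_\Delta$-module $M$, put
$$C^i(M)=\operatorname{Hom}_{R^e}(P_i,R_\Delta\otimes_\Delta M).$$
Left multiplication on $R_\Delta$ makes this a complex of free left $R_\Delta$-modules. By (F2), it is exact in degrees $0$, $1$ and $2$. Its first differential is $\partial\xi=(\xi a_{ij}-a_{ij}\xi)_{ij}$. Its second differential applies the Leibniz rule to (1), so it involves only left and right actions of elements of $V$.

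In this section, all subspaces of $M$ are $\Delta$-subspaces. For $W\subseteq M$, let $C^i(W)$ be the free submodule of cochains whose coordinates lie in $R_\Delta\otimes_\Delta W$.

### Tight subspaces

Let $W^\flat$ be the sum of all finite-dimensional $T\subseteq M$ with $VT\subseteq T+W$. Put
$$\overline W=W+W^\flat,\qquad W^\circ=W\cap W^\flat.$$
Then $VW^\flat\subseteq\overline W$.

We also have $(\overline W)^\flat=W^\flat$. Indeed, suppose $T$ is finite-dimensional and $VT\subseteq T+\overline W$. Then $VT\subseteq T+T'+W$ for some finite-dimensional $T'$ with $VT'\subseteq T'+W$. Hence $T+T'\subseteq W^\flat$.

For any right $R_\Delta$-module $X$ and any $\xi\in X\otimes_\Delta M$,
$$\xi a-a\xi\in X\otimes_\Delta W\ \text{ for all }a\in V\quad\Longrightarrow\quad\xi\in X\otimes_\Delta W^\flat.\tag{10}$$
To see this, write $\xi=\sum u_\alpha\otimes v_\alpha$ with the $u_\alpha$ independent over $\Delta$. The span $T$ of the $v_\alpha$ then satisfies $VT\subseteq T+W$.

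Call $W$ *tight* if $(W+VW)\cap\overline W=W$. In that case $VW^\circ\subseteq W$.

Suppose $T\subseteq W^\flat$ and $VT\subseteq T+W$, and put $W'=W+T$. Then $\overline{W'}=\overline W$, and
$$(W'+VW')\cap\overline{W'}=\big((W+VW)\cap\overline W\big)+T.$$
So $W'$ is tight if $W$ is. The same formula shows that every finite-dimensional $W$ lies in a finite-dimensional tight subspace: choose $T$ finite-dimensional with $(W+VW)\cap\overline W\subseteq W+T$.

**Lemma 6.1.** *Let $W$ be tight.*

1. *If $b\in C^1(\overline W)$ and $\partial b\in C^2(W)$, then $\partial b\in\partial C^1(W)$.*
2. *The kernel of $\partial$ on $C^1(W)$ is $\partial C^0(W^\circ)$.*

*Proof.* Let $p:\overline W+VW\to L$ be the quotient by $W+VW$. By tightness, $L\cong\overline W/W$. So the rule $a\cdot p(v)=p(av)$, for $a\in V$ and $v\in\overline W$, is well defined.

We have $L=p(W^\flat)$, and $a'\cdot(a\cdot p(v))=p(a'av)$ for $v\in W^\flat$. Hence the relations (1) hold on $L$, and $L$ is an $R_\Delta$-module. The map $p$ commutes with $\partial$ on $C^0(\overline W)$ and on $C^1(\overline W)$.

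In (1), $p(b)$ is a cocycle. By exactness of $C^\bullet(L)$, it equals $\partial p(\xi)$ for some $\xi\in C^0(W^\flat)$. Then $b-\partial\xi\in C^1(W)$, which proves (1).

In (2), a cocycle in $C^1(W)$ has the form $\partial\xi$, and $\xi\in C^0(W^\flat)$ by (10). Then $\partial p(\xi)=0$, so $p(\xi)=0$. Thus $\xi\in C^0(W^\circ)$. The reverse inclusion follows from $VW^\circ\subseteq W$. ∎

### A uniform bound on primitives

**Proposition 6.2.** *For every finite-dimensional $M_0\subseteq M$, there is a finite-dimensional $W\subseteq M$ such that every cocycle in $C^2(M_0)$ lies in $\partial C^1(W)$.*

*Proof.* Let $N$ be the module of cocycles in $C^2(M_0)$. For $W$ finite-dimensional, tight, and containing $M_0$, put $K_W=N\cap\partial C^1(W)$. These submodules form a directed family with union $N$. By Lemma 6.1(1), $K_W=N\cap\partial C^1(\overline W)$.

Let $W\subseteq W'$ be two such subspaces. The subspace $W''=W'+W^\flat$ is tight, and $K_{W'}/K_W$ embeds in
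$$Q=\partial C^1(W'')/\partial C^1(\overline W).$$
By Lemma 6.1(2), $Q$ is the cokernel of
$$\partial:R_\Delta\otimes_\Delta\big((W'')^\circ/W^\flat\big)\longrightarrow\big(R_\Delta\otimes_\Delta(W''/\overline W)\big)^{n^2}.$$
Both modules here are finitely generated and free. By (10), applied to $\overline W$, the map is injective after tensoring with any right module. So $Q$ is finitely presented and flat, hence projective. Therefore $K_{W'}/K_W$ embeds in a finitely generated free module.

The same is true of $K_W$ itself, and of $C^2(M_0)/N$, which embeds in $C^3(M)$.

Suppose $K_{W_1}\subsetneq K_{W_2}\subsetneq\cdots$ is an infinite chain, with $W_1\subseteq W_2\subseteq\cdots$. We need to bound its length, although $N/K_{W_h}$ is not yet known to embed in a free module. For any of our subspaces $W$, the module $N/K_W$ embeds in
$$\partial C^1(M)/\partial C^1(\overline W)=\operatorname{coker}\Big(R_\Delta\otimes_\Delta(M/W^\flat)\to\big(R_\Delta\otimes_\Delta(M/\overline W)\big)^{n^2}\Big).$$
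This cokernel is flat, again by (10). By Proposition 3.3, $\operatorname{Tor}_1(\widehat{\mathcal D},-)$ vanishes on submodules of flat modules. It therefore vanishes on $N/K_W$ and on $C^2(M_0)/N$.

Consequently $\widehat{\mathcal D}\otimes K_{W_h}$ embeds in $\widehat{\mathcal D}\otimes C^2(M_0)=\widehat{\mathcal D}^{\,r}$, where $r=2n^2\dim_\Delta M_0$. Section 5 used the hypothesis $K_h=R_\Delta^{\,r}$ only through the inclusion $K_h\subseteq R_\Delta^{\,r}$ and this embedding. So its argument applies to $K_{W_1}\subsetneq\dots\subsetneq K_{W_h}$ and gives $h-1\le r$ for every $h$, a contradiction.

Hence some $K_W$ is maximal, and by directedness it equals $N$. ∎

Now let $X=\prod_\alpha R_\Delta$ be any product of copies of $R_\Delta$. The complex $X\otimes_{R_\Delta}C^\bullet(M)$ computes $HH^\bullet(R,X\otimes_\Delta M)$. For finite-dimensional $W$ we have
$$X\otimes_{R_\Delta}C^i(W)=\prod_\alpha C^i(W).$$
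So a $2$-cocycle is a family of cocycles $c_\alpha\in C^2(M_0)$, for a single finite-dimensional $M_0$. By Proposition 6.2, $c_\alpha=\partial b_\alpha$ with all $b_\alpha$ in a single $C^1(W)$, where $W$ is finite-dimensional. The family $(b_\alpha)$ is a primitive of the cocycle.

Thus $HH^2(R,X\otimes_\Delta M)=0$ for every $M$. By (F2), $X$ is flat. By (F3), $R_\Delta$ is left coherent.

The antipode $a\mapsto Ea^TE^{-1}$ is an anti-automorphism of $R$. Hence $R_\Delta^{op}\cong\Delta^{op}\otimes R$, and $R_\Delta$ is also right coherent. ∎

## 7. Proof of Theorem A

Left coherence means that maps between finitely generated free left modules have finitely generated kernels. This description gives two standard facts about a ring extension $\Gamma\subseteq\Gamma'$:

- Left coherence ascends to $\Gamma'$ if $\Gamma'$ is a finitely generated projective left $\Gamma$-module.
- Left coherence descends to $\Gamma$ if $\Gamma'$ is a faithfully flat right $\Gamma$-module.

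Both apply when $\Gamma'$ is strongly $\mathbb Z/2$-graded with even part $\Gamma$.

**Lemma 7.1.** *Let $\Gamma$ be a $k$-algebra such that $\Delta\otimes\Gamma$ is left coherent for every division $k$-algebra $\Delta$. Let $\sigma$ be an automorphism that preserves a finite-dimensional generating subspace. Then $T=\Gamma[t^{\pm1};\sigma]$ is left coherent.*

*Proof.* The Zariski closure of $\langle\sigma\rangle$ on the generating subspace acts rationally on $\Gamma$. By ascent we may replace $t$ with a power. So assume that $\sigma$ lies in a connected algebraic group $H$ acting rationally on $\Gamma$ by automorphisms.

Define $\tau$ on $\mathcal O(H)$ by $(\tau f)(h)=f(h\sigma)$. Let $\Delta$ be the division ring of fractions of the Noetherian domain $\mathcal O(H)[t^{\pm1};\tau]$. The coaction $\rho:\Gamma\to\mathcal O(H)\otimes\Gamma$, given by $\rho(g)(h)=h(g)$, extends to a homomorphism $T\to\Delta\otimes\Gamma$ with $t\mapsto t\otimes1$.

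Put $\Lambda=k[t^{\pm1}]$. The $\mathcal O(H)$-linear extension of $\rho$ is bijective, so $\Delta\otimes_\Lambda T\cong\Delta\otimes\Gamma$. Base change from $T$ to $\Delta\otimes\Gamma$ is therefore the functor $\Delta\otimes_\Lambda-$. This functor is exact and kills precisely the $\Lambda$-torsion modules.

Let $K$ be the kernel of a map $T^r\to T^s$. Since $\Delta\otimes\Gamma$ is coherent, there is a finitely generated submodule $K'\subseteq K$ with $K/K'$ a $\Lambda$-torsion module. Choose generators of $K'$ whose $t$-degrees lie in $[0,d]$.

Let $z\in K$, and take $0\neq f\in\Lambda$ with $fz\in K'$. Modulo $f$, the element $1$ is congruent to Laurent polynomials with arbitrarily large positive exponents only, and likewise with negative exponents. So, modulo $K'$, $z$ is congruent to some $z_+\in K$ in degrees $>d$ and to some $z_-\in K$ in degrees $<0$.

Write $z_--z_+=u_-+u_+$, where $u_\pm\in K'$, $u_-$ has degrees $<d$, and $u_+$ has degrees $\ge0$. Then $z_--u_-=z_++u_+$ has degrees in $[0,d]$ and is congruent to $z$. Hence
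$$K=K'+\Big(K\cap\bigoplus_{j=0}^d\Gamma^rt^j\Big).$$
The second summand is the kernel of a map between finitely generated free $\Gamma$-modules. It is finitely generated because $\Gamma$ is left coherent. ∎

*Proof of Theorem A.* The algebra $R(E)$ is a domain by Proposition 3.2.

Let $\mathcal G=\mathcal G_{E,F}$ with $F\in\{E,E^T\}$, graded by $\deg b_{ij}=1$ and $\deg D=2$. Computing $bEb^TF^{-1}b$ in two ways from (2) gives
$$DbD^{-1}=C^{-1}bC,\qquad C=EF^{-1}.\tag{11}$$

Suppose $F=E$. Then $D$ is central and $\mathcal G/(D-1)=R(E)$. Since $D$ is a unit of degree two, each $\mathcal G_m$ maps bijectively onto the even or odd part of $R(E)$, according to the parity of $m$. So $\mathcal G$ is a domain, and $\mathcal G_0\cong R(E)_{\rm even}$.

Suppose $F=E^T$. Consider the linear category with object set $\mathbb Z$ in which the morphisms $m\to m'$ are the elements of $\mathcal G_{m'-m}$. It is presented by matrices of arrows $b^{(m)}:m\to m+1$ and invertible arrows $D^{(m)}:m\to m+2$, subject to the corresponding copies of (2).

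Choose $u_m\in GL_n(k)$ with $u_mEu_{m+1}^T=I_n$ for all $m\in\mathbb Z$. Put $c^{(m)}=u_mb^{(m)}u_m^{-1}$. The relations become
$$c^{(m)}(c^{(m+1)})^T=D^{(m)}I_n=(c^{(m)})^Tc^{(m+1)}.$$
These present the category of $\mathcal G_{I_n,I_n}$. By the previous case, products of nonzero homogeneous elements of $\mathcal G$ are nonzero. So $\mathcal G$ is a domain, and $\mathcal G_0\cong R(I_n)_{\rm even}$.

It remains to prove coherence. For $n=2$, all three algebras are Noetherian [WW, Theorem 0.2]. Let $n\ge3$. Then $R(E)$ is coherent by Theorem B.

By (1), each $R(E')$ is strongly $\mathbb Z/2$-graded. Theorem B and descent therefore show that $\Delta\otimes\mathcal G_0$ is left coherent for every division algebra $\Delta$.

The even part of $\mathcal G$ is $\mathcal G_0[D^{\pm1};\sigma]$, where $\sigma$ is conjugation by $D$. By (11), the elements $b_{ij}b_{i'j'}D^{-1}$ span a $\sigma$-stable generating subspace of $\mathcal G_0$. So the even part is left coherent by Lemma 7.1. By (2), $\mathcal G$ is strongly $\mathbb Z/2$-graded, so it is left coherent by ascent. Right coherence follows symmetrically. ∎

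## References

- [B1] J. Bichon, *The representation category of the quantum group of a non-degenerate bilinear form*, Comm. Algebra 31 (2003).
- [B2] J. Bichon, *Hochschild homology of Hopf algebras and free Yetter–Drinfeld resolutions of the counit*, Compos. Math. 149 (2013).
- [CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compos. Math. 126 (2001).
- [Ch] S. U. Chase, *Direct products of modules*, Trans. Amer. Math. Soc. 97 (1960).
- [CHT] B. Collins, J. Härtel, A. Thom, *Homology of free quantum groups*, C. R. Math. Acad. Sci. Paris 347 (2009).
- [Co] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
- [CWW] A. Chirvasitu, C. Walton, X. Wang, *On quantum groups associated to a pair of preregular forms*, arXiv:1605.06428.
- [JL] A. Jaikin-Zapirain, M. Linton, *On the coherence of one-relator groups and their group algebras*, Ann. of Math. 201 (2025).
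- [L] H. Li, *Bivariant and extended Sylvester rank functions*, J. Lond. Math. Soc. 103 (2021).
- [P] D. Piontkovski, *Coherent algebras and noncommutative projective lines*, J. Algebra 319 (2008).
- [RV] T. Raedschelders, M. Van den Bergh, *The Manin Hopf algebra of a Koszul Artin–Schelter regular algebra is quasi-hereditary*, Adv. Math. 305 (2017).
- [V] M. Van den Bergh, *A relation between Hochschild homology and cohomology for Gorenstein rings*, Proc. Amer. Math. Soc. 126 (1998); erratum, 130 (2002).
- [WW] C. Walton, X. Wang, *On quantum groups associated to non-Noetherian regular algebras of dimension 2*, Math. Z. 284 (2016); arXiv:1503.09185.
- [Z] J. J. Zhang, *Non-Noetherian regular rings of dimension 2*, Proc. Amer. Math. Soc. 126 (1998).
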